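\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\half}{\tfrac12}
\newcommand{\one}{\mathbf 1}
\newcommand{\ei}{\varepsilon_i}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Sharp Disorder Thresholds for Propagating Edge States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a charged particle in a half plane with a hard edge, a perpendicular magnetic field $B$ and an arbitrary bounded impurity potential $W_B$. An energy at distance $\lambda B$ from the nearest Landau level lies in a gap of the bulk system as long as $\|W_B\|_\infty<\lambda B$. We show that this condition does not make the edge spectrum purely absolutely continuous: eigenvalues can occur in every gap, for arbitrarily weak potentials. We then find, for small $\lambda$, the size of the potential at which purity is lost. It is $(\lambda-\eta)B$, where $\eta$ is of exact order $\lambda|\log\lambda|^{-3/2}$ just above an excited Landau level, and $\eta=\lambda^{s+o(1)}$ with $s=(23+6\sqrt{15})/11$ just below one. Above the lowest level, $\eta$ is smaller than every power of $\lambda$.
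\end{abstract}

\section{Introduction}

A classical charge in the half plane $x>0$, subject to a perpendicular magnetic field, skips along the wall whenever its cyclotron orbit meets it, and it always does so in the same direction. The quantum counterpart of this motion is described by
\begin{equation}\label{ham}
\half p_x^2+\half(p_y-Bx)^2
\end{equation}
with a Dirichlet condition at $x=0$. The spectrum between the Landau levels $B\Lambda_m$, where $\Lambda_m=m+\half$, is due to states that are bound to the wall and travel along it. In his work on the quantum Hall effect, Halperin \cite{Ha} argued that weak impurities cannot localize these states.

Let us add a real potential $W_B$ with $\|W_B\|_\infty\le dB$, $d<\half$, and assume nothing else about it. Without the wall, the intervals $(B(\Lambda_n+d),B(\Lambda_{n+1}-d))$ are still spectral gaps. It is natural to expect that, with the wall, the spectrum is purely absolutely continuous throughout these intervals. We show that this is false for every $n$ and every $d>0$ (Corollary \ref{false}). For small $d$ it fails only very close to the end points, and we determine how close.

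To describe the results, take $B=1$. Let $\delta(E)$ be the supremum of those $d$ for which every real potential bounded by $d$ leaves a neighbourhood of $E$ free of singular spectrum. Theorems \ref{pos} and \ref{neg} show that, for fixed $m\ge1$ and $\lambda\downarrow0$,
\begin{align}
0\le\lambda-\delta(\Lambda_0+\lambda)&\le e^{-c|\log\lambda|^3},\label{r1}\\
\lambda-\delta(\Lambda_m+\lambda)&\asymp\lambda|\log\lambda|^{-3/2},\label{r2}\\
\lambda-\delta(\Lambda_m-\lambda)&=\lambda^{s+o(1)},\qquad s=\frac{23+6\sqrt{15}}{11}=4.2034\ldots\label{r3}
\end{align}
Here $\asymp$ means that the ratio stays between two positive constants. The lower bounds on $\delta$ come from a positive commutator estimate. The upper bounds come from potentials for which $E$ is an eigenvalue.

The obstruction lies in the nodes of the wave functions of the excited Landau levels. A thin strip of potential placed along a node hardly changes the energy of a state, but it makes this energy vary rapidly with the momentum. The resulting drift can cancel the velocity due to the wall. Lemma \ref{nodal} shows that no potential produces an essentially larger drift. Below a Landau level, the state must in addition be pulled down into the gap by coupling to an edge state. The exponent $s$ arises from the best position for this coupling.

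Positive commutators were brought to this problem by Macris, Martin and Pul\'e \cite{MMP}, who excluded eigenvalues for a soft wall. Fr\"ohlich, Graf and Walcher \cite{FGW} proved pure absolute continuity for soft and hard walls, with bounds on derivatives of the potential. The closest work to ours is that of De Bi\`evre and Pul\'e \cite{DBP}, who used $y$ as the conjugate operator and needed only a bound on $\|W_B\|_\infty$. We take this choice from them. Their proof allows potentials of order $\lambda^3|\log\lambda|$ at the energy $\Lambda_m+\lambda$, and a small fraction of $\lambda$ at $\Lambda_m-\lambda$. Hislop and Soccorsi \cite{HS} treated further edges and geometries, again for sufficiently small potentials. To our knowledge, even the leading behaviour $\delta(\Lambda_m\pm\lambda)\sim\lambda$ has not been proved before.

A second line of work uses index theory to show that absolutely continuous spectrum fills the whole bulk gap \cite{BW,DSZ}, and even a mobility gap \cite{BY}. These results do not exclude additional singular spectrum. Our examples show that, for (\ref{ham}), it cannot be excluded. The way we pass from a critical point of a band to an eigenvalue is related to Nazarov's construction of embedded eigenvalues near the thresholds of a waveguide \cite{Na}, and to the persistence results of \cite{AHM}.

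Our results are asymptotic in $\lambda$, and the constants depend on $m$. We do not compute $\delta(E)$ in the middle of a gap. Nor have we been able to decide whether the difference in (\ref{r1}) is exactly zero for small $\lambda$.

\section{The free Hamiltonian: edge and bulk components}

After rescaling $x$ and $y$ by $\sqrt B$, the operator (\ref{ham}) plus $W_B$ becomes $B(H_0+W)$, where $\|W\|_\infty=\|W_B\|_\infty/B$ and
$$
H_0=\half(p_x^2+\Pi^2),\qquad \Pi=x-p_y=i[Y,H_0].
$$
Here $Y$ is multiplication by $y$. The Fourier transform $\psi\mapsto\hat\psi$ in $y$ decomposes $H_0$ into the Dirichlet operators $H_0(k)=-\half\partial_x^2+\half(x-k)^2$ on $L^2(\RR_+)$. They have simple eigenvalues $\alpha_0(k)<\alpha_1(k)<\cdots$ with real normalized eigenfunctions $\varphi_j(\cdot,k)$, all analytic in $k$. We put $\mu_j=\alpha_j-\Lambda_j$ and write $h_j$ for the normalized Hermite functions. Primes on $\varphi_j$ denote $x$-derivatives.

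\begin{lem}\label{bands}
Let $j\ge0$ be fixed.
\begin{itemize}
\item[(i)] $\alpha_j'(k)=-\half\varphi_j'(0,k)^2<0$, and $\alpha_j$ decreases from $+\infty$ to $\Lambda_j$.
\item[(ii)] There is $c_j>0$ such that, as $k\to+\infty$,
$$\mu_j(k)=c_jk^{2j+1}e^{-k^2}(1+O(k^{-2})),\qquad \alpha_j'(k)=-2k\mu_j(k)(1+O(k^{-2})).$$
\item[(iii)] For $0<a<1$, the integral $\int_0^\infty e^{a(x-k)^2}(\varphi_j^2+\varphi_j'^2)\,dx$ is bounded on every half line $k\ge k_0$.
\item[(iv)] With a suitable sign of $\varphi_j$, $\|\varphi_j(\cdot,k)-h_j(\cdot-k)\|_{L^2(\RR_+)}\le e^{-k^2/2+O(k)}$ as $k\to+\infty$.
\item[(v)] $|\varphi_0(x,k)|=e^{-x^2/2+O(x)}$ as $x\to\infty$, locally uniformly in $k$.
\end{itemize}
\end{lem}

Part (i) is in \cite[Lemma 2.1]{DBP}, and (ii) is Theorem 1 of Hislop, Popoff and Soccorsi \cite[Section 1.3]{HPS}, in our normalization. The other parts are standard and are proved in Section \ref{lemma}.

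Fix a Landau level $\Lambda_m$. From now on, $c$ and $C$ denote positive constants that may depend on $m$ and on fixed exponents, but not on $\lambda$ or $W$. For $j\le m$, let
$$K_j=\{k:\ |\alpha_j(k)-\Lambda_m|\le\rho\}.$$
For $j<m$, the function $\alpha_j$ takes the value $\Lambda_m$ at exactly one point, and these points are distinct. Hence there is $\rho_m\in(0,\half)$ such that, for $\rho\le\rho_m$, the sets $K_j$ are disjoint, $K_0,\dots,K_{m-1}$ are compact, and $K_m\subset[1,\infty)$. By Lemma \ref{bands},
\begin{equation}\label{slopes}
|\alpha_j'|\ge c\ \hbox{ on }K_j\ (j<m),\qquad
\mu_m\ge ce^{-k^2}\ \hbox{ and }\ |\alpha_m'|\ge ck\mu_m\ \hbox{ on }K_m,
\end{equation}
uniformly in $\rho\le\rho_m$. Given $\psi$, let $\beta_j(k)=\langle\varphi_j(\cdot,k),\hat\psi(\cdot,k)\rangle$. We split $\psi=\psi_e+\psi_b+\psi_f$ into an \emph{edge}, a \emph{bulk} and a \emph{far} component by setting
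$$
\hat\psi_e=\sum_{j<m}\one_{K_j}\beta_j\varphi_j,\qquad \hat\psi_b=\one_{K_m}\beta_m\varphi_m .
$$
Thus $\psi_f$ is the spectral projection of $\psi$ onto $|H_0-\Lambda_m|>\rho$.

For $u$ in the domain of $H_0(k)$ and $t=x-k$, integration by parts gives
$$4\|H_0(k)u\|^2=\|u''\|^2+\|t^2u\|^2+2\|tu'\|^2-2\|u\|^2.$$
Since $H_0\ge\half$, it follows that, for $\psi\in D(H_0)$,
\begin{equation}\label{ell}
\|\partial_x\psi\|+\|\partial_x^2\psi\|\le C\|H_0\psi\|,\qquad
\Gamma(\psi):=\half\int_\RR|\partial_x\psi(0,y)|^2dy\le C\|H_0\psi\|^2 .
\end{equation}
The next proposition compares the velocity with the boundary term $\Gamma$. Identities like (\ref{rellich}) also underlie \cite{MMP,FGW,HS}.

\begin{pro}\label{current}
For $\psi\in D(H_0)$ and $\rho\le\rho_m$,
\begin{align}
\langle\psi,\Pi\psi\rangle&=\Gamma(\psi)-2\re\langle\partial_x\psi,(H_0-\Lambda_m)\psi\rangle,\label{rellich}\\
\|H_0\psi_f\|&\le C\rho^{-1}\|(H_0-\Lambda_m)\psi\|,\label{far}\\
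\Gamma(\psi)&\ge\half\sum_{j\le m}\int_{K_j}|\alpha_j'||\beta_j|^2dk-C\rho^{-2}\|(H_0-\Lambda_m)\psi\|^2.\label{wall}
\end{align}
\end{pro}
\begin{proof}
In each fibre, $2\re\langle u',H_0(k)u\rangle=\half|u'(0)|^2-\int t|u|^2$ and $\re\langle u',u\rangle=0$. This gives (\ref{rellich}). The spectral theorem gives (\ref{far}). Since the $K_j$ are disjoint, Lemma \ref{bands}(i) shows that the sum in (\ref{wall}) equals $\Gamma(\psi_e+\psi_b)$. Now use $\Gamma(\psi)\ge\half\Gamma(\psi_e+\psi_b)-\Gamma(\psi_f)$, together with (\ref{ell}) and (\ref{far}).
\end{proof}

The last term in (\ref{rellich}) will be the drift caused by the potential. Applying the Schwarz inequality to it would give the next lemma with $M^{-1}$ in place of $M^{-2}$. That would not suffice for (\ref{r2}) or (\ref{r3}).

\begin{lem}\label{nodal}
If $U\ge0$ is a bounded function, $M>0$ and $\psi\in D(H_0)$, then
$$
|\re\langle\partial_x\psi,U\psi\rangle|\le M\langle\psi,U\psi\rangle+CM^{-2}\|U\|_\infty\|H_0\psi\|^2 .
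$$
\end{lem}
\begin{proof}
Let $f\in H^2(\RR_+)$ be real with $f(0)=0$, and let $Z=\{M|f|<|f'|\}$. Let $G$ be the median of the three functions $ff'$, $f'^2/M$ and $-f'^2/M$. It is absolutely continuous and vanishes at $0$ and at infinity. On $Z$ we have $G=ff'$, so $G'\ge f'^2-|f'f''|/M$ almost everywhere. Off $Z$ we have $G=\pm f'^2/M$, so $|G'|=2|f'f''|/M$ almost everywhere. Since $\int G'=0$, we obtain $\int_Zf'^2\le2M^{-1}\int|f'f''|$. Also $|ff'|-Mf^2\le\one_Zf'^2/(4M)$. Therefore
$$
\int U|ff'|\le M\int Uf^2+\frac{\|U\|_\infty}{2M^2}\int|f'f''| .
$$
Apply this to the real and imaginary parts of $\psi(\cdot,y)$, integrate over $y$, and use (\ref{ell}).
\end{proof}

\section{Adding a weak impurity potential}

Let $H=H_0+W$ with $W$ real and bounded, and let $P(\cdot)$ be the spectral family of $H$. Throughout, $\ell=|\log\lambda|$, and $s=(23+6\sqrt{15})/11$ is the positive root of $11s^2-46s-1=0$.

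\begin{thm}\label{pos}
Fix $m\ge1$ and $r<s$. There are $c,C,\lambda_0>0$ with the following property. Let $0<\lambda<\lambda_0$, and suppose that one of the following holds:
\begin{itemize}
\item[(a)] $E=\Lambda_0+\lambda$ and $\|W\|_\infty\le\lambda-e^{-c\ell^3}$;
\item[(b)] $E=\Lambda_m+\lambda$ and $\|W\|_\infty\le\lambda-C\lambda\ell^{-3/2}$;
\item[(c)] $E=\Lambda_m-\lambda$ and $\|W\|_\infty\le\lambda-\lambda^r$.
\end{itemize}
Then there are an open interval $\Delta\ni E$ and $\nu>0$ such that
\begin{equation}\label{mourre}
P(\Delta)\,i[Y,H]\,P(\Delta)\ge\nu P(\Delta),
\end{equation}
and $H$ has no singular spectrum in $\Delta$.
\end{thm}

The next theorem, proved in Section \ref{eig}, shows how little room there is for improvement. Together, the two theorems give (\ref{r1})--(\ref{r3}).

\begin{thm}\label{neg}
Fix $m\ge1$ and $r>s$. There are $c,\lambda_0>0$ such that, for $0<\lambda<\lambda_0$, each of the following can be achieved by a real potential $W$ for which $E$ is an eigenvalue of $H$:
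\begin{itemize}
\item[(a)] $E=\Lambda_0+\lambda$ and $\|W\|_\infty\le\lambda+\epsilon$, for any given $\epsilon>0$;
\item[(b)] $E=\Lambda_m+\lambda$ and $\|W\|_\infty\le\lambda-c\lambda\ell^{-3/2}$;
\item[(c)] $E=\Lambda_m-\lambda$ and $\|W\|_\infty\le\lambda-\lambda^r$.
\end{itemize}
\end{thm}

Restoring $B$ and fixing the size of the potential, we obtain two corollaries. In both, $H_B$ is the operator (\ref{ham}) plus $W_B$.

\begin{cor}\label{scaled}
Fix $n\ge0$ and $r<s$. There are $c,C,d_0>0$ such that, if $0<d<d_0$ and $\|W_B\|_\infty\le dB$, then
$$
\sigma_{\rm sing}(H_B)\cap\big(B(\Lambda_n+d+\eta_n),\,B(\Lambda_{n+1}-d-d^r)\big)=\emptyset ,
$$
where $\eta_0=e^{-c|\log d|^3}$ and $\eta_n=Cd|\log d|^{-3/2}$ for $n\ge1$.
\end{cor}
\begin{proof}
Use Theorem \ref{pos} with an exponent between $r$ and $s$. Its bounds on $\|W\|_\infty$ increase with $\lambda$ when $\lambda$ is small. After adjusting $c$ and $C$, they exceed $d$ at $\lambda=d+\eta_n$ and at $\lambda=d+d^r$, respectively. This covers the energies within a fixed distance $\lambda_0$ of the Landau levels. The rest is covered by \cite[Theorem 3.1]{DBP}, which states that for each $\lambda>0$ there is no singular spectrum in $(\Lambda_n+\lambda,\Lambda_{n+1}-\lambda)$ once $\|W\|_\infty$ is below a constant depending only on $n$ and $\lambda$.
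\end{proof}

\begin{cor}\label{false}
For every $n\ge0$ and $0<d<\half$ there is $W_B$ with $\|W_B\|_\infty\le dB$ such that $H_B$ has an eigenvalue in $(B(\Lambda_n+d),B(\Lambda_{n+1}-d))$. Moreover, $\delta(E)<\dist(E,\{\Lambda_j\})$ for every $E\ge1$ that is not a Landau level.
\end{cor}
\begin{proof}
Take $B=1$, and take $W$ from Theorem \ref{neg}(c) with $m=n+1$ and $\lambda<d$ so small that $\lambda^r<1-2d$. The potential $W-(d-\lambda+\lambda^r)$ is bounded by $d$ and has the eigenvalue $\Lambda_{n+1}-d-\lambda^r$. For the second claim, write $E=\Lambda_m\pm\lambda'$ with $m\ge1$ and $0<\lambda'\le\half$. Then add $\pm(\lambda'-\lambda)$ to the potential of Theorem \ref{neg}(b) or (c), with $\lambda<\lambda'$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{pos}.}
The group $e^{itY}$ preserves $D(H)$, the commutator $i[Y,H]=\Pi$ is $H$-bounded, and the second commutator is bounded. By Mourre's theorem \cite{Mo,ABG}, (\ref{mourre}) therefore excludes singular spectrum in $\Delta$, as in \cite{DBP}.

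To prove (\ref{mourre}), fix $\lambda$ and $W$. Let $\psi=\psi^{(i)}$ be any sequence of unit vectors in the ranges of $P((E-1/i,E+1/i))$. It suffices to show that $J=\langle\psi,\Pi\psi\rangle$ has a positive lower limit. We write $\ei$ for any number or vector that tends to zero as $i\to\infty$. We always take $\lambda$ small, and we treat the cases in the order (b), (c), (a).

\medskip\noindent\emph{Case (b).}
Let $U=\lambda-W$ and $u=\langle\psi,U\psi\rangle$. Then $\eta\le U\le2\lambda$ with $\eta=C_1\lambda\ell^{-3/2}$, where $C_1$ is still to be chosen. We have
$$
(H_0-\Lambda_m)\psi=U\psi+\ei,\qquad \|U\psi\|^2\le2\lambda u,\qquad u\ge\eta .
$$
Take $\rho=\lambda^{1/2}$. By (\ref{slopes}), $k\ge c\ell^{1/2}$ on $K_m$, and so $|\alpha_j-\Lambda_m|\le C\ell^{-1/2}|\alpha_j'|$ on $K_j$ for every $j\le m$. Hence
$$
u=\langle\psi,(H_0-\Lambda_m)\psi\rangle+\ei\le C\ell^{-1/2}\sum_{j\le m}\int_{K_j}|\alpha_j'||\beta_j|^2dk+2\lambda\rho^{-1}u+\ei .
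$$
By (\ref{wall}), $\Gamma(\psi)\ge(c\ell^{1/2}-C)u-\ei\ge4Mu-\ei$, where $M=c'\ell^{1/2}$ and $c'$ does not depend on $C_1$. Now (\ref{rellich}) and Lemma \ref{nodal} give
$$
J\ge2M\eta-C\lambda M^{-2}-\ei ,
$$
which has a positive lower limit if $C_1$ is large enough.

\medskip\noindent\emph{Case (c).}
For $r>1$, put
\begin{equation}\label{param}
\xi=\sqrt r-\sqrt{r-1},\qquad \kappa=\sqrt{r\ell},\qquad X=\xi\sqrt\ell,\qquad\hbox{so that}\quad(\kappa-X)^2=(r-1)\ell .
\end{equation}
The function $1+\xi^2-(r-1)/3$ is strictly decreasing in $r$. It vanishes when $6\sqrt{r(r-1)}=5r+1$, that is, at $r=s$. We may assume $4<r<s$, and we fix $\gamma$ with
$$1<(r-1)/3<\gamma<1+\xi^2<2 .$$

Let $U=\lambda+W$, so that $\lambda^r\le U\le2\lambda$ and $(H_0-\Lambda_m)\psi=-U\psi+\ei$. Take $\rho=\rho_m$ and define
$$
A=\|\psi_e\|,\qquad N^2=\int_{K_m}\mu_m|\beta_m|^2dk+\langle\psi_b,U\psi_b\rangle,\qquad D(k)=\max(e^{-k^2},\lambda^r).
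$$
By (\ref{slopes}), $\int_{K_m}D|\beta_m|^2dk\le CN^2$. We first show that, with $g(x)=e^{-ax^2/2}$ and $a<1$ close enough to $1$,
\begin{equation}\label{weights}
\|\psi_e/g\|\le CA,\qquad \|gU\psi_b\|^2\le C\lambda^\gamma N^2,\qquad \|g\,\partial_x\psi_b\|^2\le C\lambda^{-5/2}N^2 .
\end{equation}

The first bound follows from Lemma \ref{bands}(iii), since $K_0,\dots,K_{m-1}$ are compact. For the second, let $0\le x\le X$ and note that $X\le\kappa/2$. If $k\le\kappa$, then $2x(k-x)\le2X(\kappa-X)=(1-\xi^2)\ell$, and so
$$
e^{-x^2-(x-k)^2}=e^{-k^2}e^{2x(k-x)}\le\lambda^{\xi^2-1}D(k).
$$
The left side decreases in $k$ for $k\ge\kappa$, so this bound holds for all $k$. Now split the norm at $x=X$, and use Lemma \ref{bands}(iii) and $D^a\le\lambda^{-r(1-a)}D$. This gives
$$
\|gU\psi_b\|^2\le2\lambda^{1+a\xi^2}N^2+C\lambda^{2+a(\xi^2-1)-r(1-a)}N^2 .
$$
Both exponents tend to $1+\xi^2>\gamma$ as $a\to1$, which proves the second bound. For the third, $x^2+(x-k)^2\ge k^2/2$ gives
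$$\int g^2\varphi_m'^2\,dx\le CD^{a/2}\le C\lambda^{-r(1-a/2)}D,$$
and $r/2<5/2$. This proves (\ref{weights}).

Next we bound all components by the edge component. We have $\|U\psi_b\|^2\le2\lambda N^2$, so (\ref{far}) gives, after absorbing a term $C\lambda\|\psi_f\|$,
$$
\|H_0\psi_f\|+\|U\psi\|\le C(\lambda^{1/2}N+\lambda A)+\ei .
$$
Taking the scalar product of the equation with $\psi_b$ and using (\ref{weights}), we get
$$
N^2=-\langle\psi_b,U(\psi_e+\psi_f)\rangle+\ei\le C\lambda^{\gamma/2}NA+C\lambda^{1/2}N(\lambda^{1/2}N+\lambda A)+\ei .
$$
Consequently, up to errors $\ei$,
\begin{equation}\label{slave}
N\le C\lambda^{\gamma/2}A,\qquad \|H_0\psi_f\|+\|U\psi\|\le C\lambda A,\qquad \|\psi_b\|\le C\lambda^{(\gamma-r)/2}A\le C\lambda^{-7/4}A .
\end{equation}
In particular $A\ge c\lambda^{7/4}-\ei$, since $\|\psi\|=1$.

By (\ref{rellich}), $J=\Gamma(\psi)+2\re\langle\partial_x\psi,U\psi\rangle+\ei$. By (\ref{wall}), (\ref{slopes}) and (\ref{slave}), $\Gamma(\psi)\ge cA^2-\ei$. We split the other term into four parts. Up to errors $\ei$, the bounds (\ref{ell}), (\ref{weights}) and (\ref{slave}) give
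\begin{align*}
|\langle\partial_x(\psi_e+\psi_f),U\psi\rangle|&\le C\lambda A^2,\\
|\langle\partial_x\psi_b,U\psi_f\rangle|&\le C\lambda\|\psi_b\|\|\psi_f\|\le C\lambda^{1/4}A^2,\\
|\langle\partial_x\psi_b,U\psi_e\rangle|&\le2\lambda\|g\,\partial_x\psi_b\|\|\psi_e/g\|\le C\lambda^{1/4}A^2,\\
|\re\langle\partial_x\psi_b,U\psi_b\rangle|&\le MN^2+C\lambda M^{-2}\|\psi_b\|^2\le C\lambda^{\gamma-(r-1)/3}A^2 .
\end{align*}
In the last line we used Lemma \ref{nodal} with $M=\lambda^{-(r-1)/3}$. All four exponents are positive, so $J\ge cA^2-\ei\ge c\lambda^{7/2}-\ei$.

\medskip\noindent\emph{Case (a).}
Here we use the factorization of $H_0-\half$. Put
$$
\kappa=\half\sqrt\ell,\qquad x_0=1000/\kappa,\qquad K=\ell/(4x_0),\qquad \eta=e^{-K^2/2}.
$$
Then $K^2/2$ is a constant multiple of $\ell^3$. Let $U=\lambda-W$, and suppose that $\eta\le U\le2\lambda$.

We first check that $xP_0$ is bounded, where $P_0=P([E-\eta/2,E+\eta/2])$. Let $\omega(x)$ be smooth and bounded, vanish near $0$, and satisfy $|\omega'|,|\omega''|\le C$. The Landau Hamiltonian of the whole plane has no spectrum within distance $\lambda$ of $E$. Hence, for $\phi$ in the range of $P_0$,
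$$\eta\|\omega\phi\|\le\|(H-E)\omega\phi\|\le\|\omega(H-E)\phi\|+C\|\phi\|.$$
It follows that $\eta\|\omega P_0\|\le\half\eta\|\omega P_0\|+C$. Letting $\omega$ increase to a function equal to $x$ for $x\ge1$ proves the claim. Thus $x\psi$ and $x(H-E)\psi$ are bounded in norm as $i\to\infty$.

Define
$$
\chi=(\partial_x+\Pi)\psi,\qquad f=(-\partial_x+\Pi)\chi=(2H_0-1)\psi=2U\psi+\ei,
$$
and let $u=\langle\psi,U\psi\rangle\ge\eta$ and $u_1=\langle\psi,xU\psi\rangle$. Up to errors $\ei$,
\begin{equation}\label{sizes}
\|\chi\|^2=2u,\qquad\|f\|^2\le8\lambda u,\qquad\int x|f|^2\le8\lambda u_1 .
\end{equation}
Integrating by parts in $\langle x\psi,f\rangle$ and using $\re\langle\psi,\chi\rangle=J$, we find
\begin{equation}\label{moment}
J=2u_1-\int x|\chi|^2+\ei .
\end{equation}

We bound the integral in (\ref{moment}) fibre by fibre. Put $t=x-k$, $\tau(t)=\max(-1,\min(t,1))$ and $n=t\tau+\half\tau'$, so that $n\ge\max(\half,|t|)$. Let $\omega(x)$ be increasing with $0\le\omega\le x$. Since $\hat f=-\hat\chi'+t\hat\chi$,
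$$\re\langle\hat f,\omega\tau\hat\chi\rangle=\int(\omega n+\half\omega'\tau)|\hat\chi|^2dx .$$
Together with $|\hat f||\hat\chi|\le|\hat f|^2+\half n|\hat\chi|^2$, this yields
\begin{equation}\label{mult}
\int(\omega n-\omega')|\hat\chi|^2dx\le2\int x|\hat f|^2dx .
\end{equation}

For $k\le\kappa$ we take $\omega=x$ and use $\|\hat\chi\|^2\le\|\hat f\|^2/(2\mu_0(\kappa))\le\lambda^{-1/2}\|\hat f\|^2$. This gives
$$\int x|\hat\chi|^2\le4\int x|\hat f|^2+2\lambda^{-1/2}\|\hat f\|^2 .$$
For $k\ge\kappa$ we take $\omega=x^2/(1+x)$, so that $\omega n-\omega'\ge x(xn-2)/(1+x)$. We have $n\ge k/2$ for $x\le k/2$, and $n\ge\half$ everywhere. As $k$ is large, it follows that $xn-2\ge(1+x)/4$ for $x\ge16/k$. Hence $\omega n-\omega'\ge x/4-36/k$ for all $x$, and
$$\int x|\hat\chi|^2\le8\int x|\hat f|^2+144\kappa^{-1}\|\hat\chi\|^2 .$$
Integrating over $k$ and using (\ref{sizes}) and (\ref{moment}), we obtain
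\begin{equation}\label{Ja}
J\ge u_1-300u/\kappa-\ei .
\end{equation}

It remains to show that most of $u$ comes from $x>x_0$. For $k\le K$, the Dirichlet condition gives
$$\hat\psi(x,k)=\int_0^xe^{(x-x')(k-(x+x')/2)}\hat\chi(x',k)\,dx'.$$
Since $e^{2Kx_0}=\lambda^{-1/2}$ and $x_0<1$, we get $\int_0^{x_0}|\hat\psi|^2\le\lambda^{-1/2}\|\hat\chi\|^2$. For $k\ge K$, we have $\|\hat\psi-\beta_0\varphi_0\|^2\le\half\|\hat\chi\|^2$ because $\alpha_1-\half>1$. Also $\int_0^1\varphi_0^2\le\eta$ by Lemma \ref{bands}(iii). So in this range $\int_0^{x_0}|\hat\psi|^2\le\|\hat\chi\|^2+2\eta\|\hat\psi\|^2$. Altogether,
$$
\int_{x<x_0}U|\psi|^2\le2\lambda(2\lambda^{-1/2}u+2\eta)+\ei\le\half u+\ei .
$$
Thus $u_1\ge\half x_0u-\ei=500u/\kappa-\ei$, and (\ref{Ja}) gives $J\ge200\eta/\kappa-\ei$. \qed

\section{Eigenvalues between the Landau levels}\label{eig}

We first show that a critical point of a band can be turned into an eigenvalue. If $W_0$ has period $2\pi/q$ in $y$, let $H(\theta)$ be the Bloch fibre of $H_0+W_0$. It acts on periodic functions, with $p_y$ replaced by $p_y+\theta$. For $W_0=0$ its eigenvectors are $e^{ipqy}\varphi_j(x,\theta+pq)$, $p\in\mathbb Z$, and its eigenvalues accumulate only at the Landau levels. So the spectrum of $H(\theta)$ is discrete at distances greater than $\|W_0\|_\infty$ from these levels. There it consists locally of analytic branches with analytic eigenvectors \cite[Chapter VII]{Ka}.

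\begin{pro}\label{trap}
Let $W_0$ be real, bounded, periodic in $y$, and constant on a strip adjacent to the edge. Suppose that $\|W_0\|_\infty<\dist(E,\{\Lambda_j\})$ and that an eigenvalue branch satisfies $e(\theta_0)=E$ and $e'(\theta_0)=0$. Then there are real potentials $W$, arbitrarily close to $W_0$ in $L^\infty$, for which $E$ is an eigenvalue of $H_0+W$.
\end{pro}
\begin{proof}
Let $H=H_0+W_0$. We may assume that $E$ is not an eigenvalue of $H$, so that no branch is identically $E$. By the analytic Fredholm theorem, $(H(\theta)-E)^{-1}$ is then meromorphic near the real axis, with principal parts of finite rank. It has finitely many real poles per period and, for some $\tau>0$, no poles with $0<|\im\theta|\le\tau$. Put
$$\mathcal X=e^{-\tau\sqrt{1+y^2}}L^2,\qquad\mathcal D=e^{-\tau\sqrt{1+y^2}}D(H_0).$$
The Bloch transforms of elements of $\mathcal X$ are the functions analytic in $|\im\theta|<\tau$ with square integrable boundary values (see \cite{Ku} for this method). Thus $f\in(H-E)\mathcal D$ exactly when $(H(\theta)-E)^{-1}f(\theta)$ has no poles. This amounts to finitely many continuous linear conditions, so $(H-E)\mathcal D$ is closed and of finite codimension in $\mathcal X$.

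Let $v(\theta)$ be an analytic eigenvector for the branch $e$, and let $\psi_0=e^{i\theta_0y}v(\theta_0)$. Suppose that a continuous real functional $f\mapsto\re\int\bar\phi f$ on $\mathcal X$ annihilates $(H-E)\mathcal D$, and also $w\psi_0$ for all real $w\in C_0^\infty$. We claim that $\phi\in i\RR\psi_0$.

Indeed, $\phi$ solves $(H-E)\phi=0$ with the Dirichlet condition, and $\re\bar\phi\psi_0=0$ everywhere. Near the edge $W_0$ is constant, so $\phi$ is smooth up to $x=0$, and the equation gives
$$
\phi=x\phi_1(y)+x^3\phi_3(y)-\tfrac16x^4p_y\phi_1(y)+O(x^5).
$$
The same expansion holds for $\psi_0$, with a leading coefficient $\psi_1$. By unique continuation \cite[Section 17.2]{Ho}, there is an interval on which $\psi_1\ne0$. On this interval, the coefficient of $x^2$ in $\re\bar\phi\psi_0$ shows that $\phi_1=i\varrho\psi_1$ with $\varrho(y)$ real. The coefficient of $x^5$ shows that
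$$
0=\re\big(\bar\phi_1\,p_y\psi_1+\overline{p_y\phi_1}\,\psi_1\big)=\varrho'|\psi_1|^2 .
$$
So $\varrho$ is constant there, and $\phi-i\varrho\psi_0$ has zero Cauchy data on the interval. By unique continuation it vanishes, which proves the claim.

Fix $0\le w_0\in C_0^\infty$ with $\int w_0|\psi_0|^2>0$. The functional defined by $i\psi_0$ does not annihilate $iw_0\psi_0$. Hence there is a finite dimensional space $\mathcal W$ of real $C_0^\infty$ functions such that the real linear map
\begin{equation}\label{onto}
(\phi,w,t)\mapsto(H-E)\phi+(w+itw_0)\psi_0
\end{equation}
takes $\mathcal D\times\mathcal W\times\RR$ onto $\mathcal X$.

The function $e-E$ has a zero of finite order at least two at $\theta_0$. So there are $\theta_n\to\theta_0$ with $\im\theta_n>0$ such that $E_n=e(\theta_n)=e(\bar\theta_n)$ is real. Let $\zeta(y)$ be smooth, equal to $0$ for $y<0$ and to $1$ for $y>1$, and put
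$$
\Psi_n=\zeta e^{i\theta_ny}v(\theta_n)+(1-\zeta)e^{i\bar\theta_ny}v(\bar\theta_n).
$$
Then $\Psi_n\in D(H)$ and $\Psi_n\to\psi_0$ locally. Moreover $(H-E_n)\Psi_n$ is supported in $0\le y\le1$ and tends to zero in $\mathcal X$. The quadratic maps
$$
F_n(\phi,w,t)=(H-E_n+w+itw_0)(\Psi_n+\phi)
$$
from $\mathcal D\times\mathcal W\times\RR$ to $\mathcal X$ therefore converge in $C^1$ on bounded sets. Their limit vanishes at the origin and has the surjective derivative (\ref{onto}) there. By the implicit function theorem, $F_n$ has a zero $(\phi_n,w_n,t_n)$ for large $n$, and these zeros tend to the origin.

The vector $\psi=\Psi_n+\phi_n$ lies in $D(H)$, and $\int w_0|\psi|^2>0$ for large $n$. Taking the imaginary part of $\langle\psi,F_n(\phi_n,w_n,t_n)\rangle=0$ gives $t_n=0$. Hence $W=W_0+w_n+E-E_n$ has the required property.
\end{proof}

\noindent{\bf Proof of Theorem \ref{neg}.}
In this proof $o(1)$ refers to $\lambda\downarrow0$. For $m\ge1$ we fix a zero $z$ of $h_m$. It is simple, so $b=h_m'(z)^2>0$.

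\medskip\noindent\emph{Case (a).}
We may assume $\epsilon\le\lambda$. Let $W=\lambda+\epsilon-t\one_\Omega$, where $0\le t\le2\epsilon$ and $\Omega$ is a square. The essential spectrum of $H$ begins at $E+\epsilon$. If $\Omega$ is large enough, the bottom of the spectrum is below $E$ for $t=2\epsilon$. By continuity it equals $E$ for some $t$.

\medskip\noindent\emph{Case (b).}
Let $\kappa$ be the large solution of $\kappa^3\mu_m(\kappa)=b\lambda/10$. By Lemma \ref{bands}(ii), $\kappa^2\sim\ell$. Let $S=\{|x-\kappa-z|<1/(2\kappa)\}$, and let $e(k)$ be the eigenvalue of $H_0(k)-\lambda\one_S$ near $\Lambda_m$. For $k=\kappa+\sigma/\kappa$ with $|\sigma|\le1$, first order perturbation theory and Lemma \ref{bands}(ii),(iv) give
\begin{align*}
e(k)-\Lambda_m&=\mu_m(k)-\lambda\int_S\varphi_m(x,k)^2dx+O(\lambda^2)\\
&=b\lambda\kappa^{-3}\big(\tfrac1{10}e^{-2\sigma}-\sigma^2-\tfrac1{12}+o(1)\big),
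\end{align*}
uniformly in $\sigma$. The bracket tends to $1/60$ at $\sigma=0$ and is negative at $\sigma=\pm1$. So $e$ has a local maximum $\Lambda_m+\eta$ with $\eta\asymp\lambda\ell^{-3/2}$. The potential $W_0=\lambda-\eta-\lambda\one_S$ has norm $\lambda-\eta$ and a band with critical value $\Lambda_m+\lambda$. It is periodic with any period, so Proposition \ref{trap} applies.

\medskip\noindent\emph{Case (c).}
We may assume $s<r<5$. Define $\xi$, $\kappa$ and $X$ by (\ref{param}), and now put $\gamma=1+\xi^2$. Since $r>s$, we can fix $\epsilon\in(0,\half)$ with $\gamma+3\epsilon<(r-1)/3$. Put
$$
w=\lambda^{(r-1)/3},\qquad S=\{|x-\kappa-z|<w\},\qquad T=\{X<x<X+1\},
$$
and
$$
U=\lambda\one_S+\half\lambda\one_T(1+\cos qy),
$$
so that $0\le U\le\lambda$. The average $\bar U(x)$ of $U$ over $y$ does not depend on $q$. Let $k_*$ be the point where $\alpha_0(k_*)=\Lambda_m$. By the intermediate value theorem, there is $k_0=k_*+O(\lambda)$ with
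\begin{equation}\label{tune}
\alpha_0(k_0)+\int\bar U\varphi_0(x,k_0)^2dx=\Lambda_m+\lambda^{\gamma+\epsilon}.
\end{equation}
We take $q=\kappa-k_0$.

Let $L(\theta)$ be the Bloch fibre of $H_0$. We look for eigenvalues $\Lambda_m-\zeta$ of $L(\theta)+U$, where $\theta=\kappa+\sigma$, in the rectangle
\begin{equation}\label{rect}
|\sigma|\le w\lambda^{-\epsilon},\qquad\lambda^r\le\zeta\le\lambda^{r-2\epsilon}.
\end{equation}
All estimates below are uniform in this rectangle. We normalize the measure in $y$ so that a period has length one. The two relevant eigenvectors of $L(\theta)$ are
$$v_1=\varphi_m(x,\theta),\qquad v_2=e^{-iqy}\varphi_0(x,k_0+\sigma).$$
Let $R$ be the inverse of $L(\theta)-\Lambda_m+\zeta$ on their orthogonal complement.

The other eigenvalues of $L(\theta)$ stay at a distance at least $c$ from $\Lambda_m$, except for $\alpha_m(\theta+pq)$ with $p\ge1$. These lie above $\Lambda_m$, and their momenta are at least $2\kappa-C$. By Lemma \ref{bands}(iii), with $a$ arbitrarily close to $1$, the corresponding eigenvectors have squared norm at most $\lambda^{r+o(1)}$ in the region $x\le\kappa+z+1$. This region contains the support of $U$, and its characteristic function does not mix different values of $p$. Since $\zeta\ge\lambda^r$, the operator $G=U^{1/2}RU^{1/2}$ satisfies
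$$\|G\|\le\lambda^{1+o(1)}.$$
By the Schur complement formula, $\Lambda_m-\zeta$ is an eigenvalue of $L(\theta)+U$ if and only if the Hermitian $2\times2$ matrix
$$
M_{ij}=\langle v_i,(L(\theta)-\Lambda_m+\zeta)v_j\rangle+\langle U^{1/2}v_i,(1+G)^{-1}U^{1/2}v_j\rangle
$$
is singular.

We now estimate the entries. On $T$, the functions $h_m(x-\theta)$ and $\varphi_0(x,k_0+\sigma)$ have constant signs. By (\ref{param}) and Lemma \ref{bands}(v), their sizes there are $\lambda^{(r-1)/2+o(1)}$ and $\lambda^{\xi^2/2+o(1)}$. Also $\int_Sh_m(x-\theta)^2dx\asymp w(w^2+\sigma^2)$, and $w^3=\lambda^{r-1}$. By Lemma \ref{bands}(iv), replacing $h_m(\cdot-\theta)$ by $\varphi_m(\cdot,\theta)$ causes an error of at most $\lambda^{r/2+o(1)}$ in $L^2$, which is negligible on both $S$ and $T$. Therefore
\begin{gather*}
c\lambda^r(1+\sigma^2/w^2)\le\langle v_1,Uv_1\rangle\le\lambda^{r+o(1)}(1+\sigma^2/w^2),\\
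\langle v_2,Uv_2\rangle=\lambda^{\gamma+o(1)},\qquad
|\langle v_1,Uv_2\rangle|=\tfrac\lambda4\Big|\int_T\varphi_m(x,\theta)\varphi_0(x,k_0+\sigma)dx\Big|=\lambda^{(r+\gamma)/2+o(1)}.
\end{gather*}

Replacing $(1+G)^{-1}$ by $1$ changes $M_{ij}$ by at most $\lambda^{1+o(1)}\|U^{1/2}v_i\|\|U^{1/2}v_j\|$. Moreover $\mu_m(\theta)=\lambda^{r+o(1)}$. The left side of (\ref{tune}) is Lipschitz in $k_0$, uniformly in $\lambda$, and both $|\sigma|$ and $\zeta$ are $o(\lambda^{\gamma+\epsilon})$. We conclude that
\begin{gather*}
\zeta+c\lambda^r\sigma^2/w^2\le M_{11}\le\zeta+\lambda^{r+o(1)}(1+\sigma^2/w^2),\\
M_{22}=\lambda^{\gamma+\epsilon}(1+o(1)),\qquad |M_{12}|^2/M_{22}=\lambda^{r-\epsilon+o(1)} .
\end{gather*}

So the continuous function $M_{11}-|M_{12}|^2/M_{22}$ is negative at $(\sigma,\zeta)=(0,\lambda^r)$. It is positive on the three sides $\zeta=\lambda^{r-2\epsilon}$ and $\sigma=\pm w\lambda^{-\epsilon}$ of the rectangle (\ref{rect}). It therefore has zeros with $\zeta>\lambda^r$. Choose a zero $(\sigma_0,\eta)$ whose second coordinate is maximal. This point is interior to the rectangle. By maximality, any analytic eigenvalue branch of $L(\theta)+U$ that passes through $\Lambda_m-\eta$ at $\theta=\kappa+\sigma_0$ has a local minimum there.

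The potential $W_0=U-\lambda+\eta$ thus has a band with critical value $\Lambda_m-\lambda$. It is constant for $x<X$, and $\|W_0\|_\infty=\lambda-\eta<\lambda-\lambda^r$. Proposition \ref{trap} completes the proof. \qed

\section{Proof of Lemma \ref{bands}}\label{lemma}

Only (iii)--(v) remain to be proved. For (iii) we use Agmon's method \cite{Ag}. With $t=x-k$ and $g=\min(at^2/2,N)$, the eigenvalue equation gives
$$
\|(e^g\varphi_j)'\|^2+\int\big(t^2-g'^2-2\alpha_j(k)\big)e^{2g}\varphi_j^2\,dx=0 .
$$
Here $t^2-g'^2\ge(1-a^2)t^2$, and $\alpha_j(k)\le\alpha_j(k_0)$ for $k\ge k_0$. Outside a bounded range of $t$, the bracket is thus at least $c(1+t^2)$. Inside that range, $e^{2g}$ and the bracket are bounded. Hence $\|(e^g\varphi_j)'\|^2+\int(1+t^2)e^{2g}\varphi_j^2\le C$, uniformly in $N$ and $k\ge k_0$. Since $|g'|\le|t|$, letting $N\to\infty$ proves (iii).

For (iv) we use the trial function of \cite{DBP}. Let $\vartheta$ be smooth, with $\vartheta=0$ for $x\le0$ and $\vartheta=1$ for $x\ge1$. Both $(1-\vartheta)h_j(\cdot-k)$ and $(H_0(k)-\Lambda_j)\vartheta h_j(\cdot-k)$ have norm at most $e^{-k^2/2+O(k)}$. For large $k$, all eigenvalues other than $\alpha_j(k)$ are at distance at least $\half$ from $\Lambda_j$. The spectral theorem now gives (iv).

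For (v), let $k$ range over a compact set and take $\varphi_0>0$. It solves $\varphi_0''=Q\varphi_0$ with $Q=(x-k)^2-2\alpha_0(k)$. Put $u_\pm=e^{-x^2/2\pm Cx}$. If $C$ and then $x_1$ are large enough, we have $0<u_+''/u_+\le Q\le u_-''/u_-$ for $x\ge x_1$. The maximum principle gives
$$
\frac{u_-(x)}{u_-(x_1)}\le\frac{\varphi_0(x,k)}{\varphi_0(x_1,k)}\le\frac{u_+(x)}{u_+(x_1)}\qquad(x\ge x_1).
$$
Since $\varphi_0(x_1,k)$ is positive and continuous in $k$, (v) follows. \qed

\begin{thebibliography}{99}
\bibitem{Ag} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.
\bibitem{AHM} S. Agmon, I. Herbst and S. Maad Sasane, Persistence of embedded eigenvalues, J. Funct. Anal. 261 (2011).
\bibitem{ABG} W. O. Amrein, A. Boutet de Monvel and V. Georgescu, \emph{$C_0$-Groups, Commutator Methods and Spectral Theory of $N$-Body Hamiltonians}, Birkh\"auser, 1996.
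\bibitem{BY} S. Becker and M. Yang, Don't mind the gap: absolutely continuous edge spectrum in a mobility gap, arXiv:2609.25000.
\bibitem{BW} A. Bols and A. H. Werner, Absolutely continuous edge spectrum of Hall insulators on the lattice, arXiv:2101.08603.
\bibitem{DBP} S. De Bi\`evre and J. V. Pul\'e, Propagating edge states for a magnetic Hamiltonian, Math. Phys. Electron. J. 5 (1999), Paper 3; arXiv:math-ph/9903034.
\bibitem{DSZ} A. Drouot, J. Shapiro and X. Zhu, Absolutely continuous spectrum for truncated topological insulators, arXiv:2410.02157.
\bibitem{FGW} J. Fr\"ohlich, G. M. Graf and J. Walcher, On the extended nature of edge states of quantum Hall Hamiltonians, Ann. Henri Poincar\'e 1 (2000); arXiv:math-ph/9903014.
\bibitem{Ha} B. I. Halperin, Quantized Hall conductance, current-carrying edge states, and the existence of extended states in a two-dimensional disordered potential, Phys. Rev. B 25 (1982), 2185.
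\bibitem{HPS} P. D. Hislop, N. Popoff and E. Soccorsi, Characterization of bulk states in one-edge quantum Hall systems, Ann. Henri Poincar\'e 17 (2016); arXiv:1402.4574. We use the first theorem of Section 1.3.
\bibitem{HS} P. D. Hislop and E. Soccorsi, Edge currents for quantum Hall systems, I. One-edge, unbounded geometries, Rev. Math. Phys. 20 (2008); arXiv:math-ph/0702092.
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.
\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1976.
\bibitem{Ku} P. Kuchment, \emph{Floquet Theory for Partial Differential Equations}, Birkh\"auser, 1993.
\bibitem{MMP} N. Macris, Ph. A. Martin and J. V. Pul\'e, On edge states in semi-infinite quantum Hall systems, J. Phys. A 32 (1999); arXiv:cond-mat/9812367.
\bibitem{Mo} E. Mourre, Absence of singular continuous spectrum for certain self-adjoint operators, Comm. Math. Phys. 78 (1981), 391--408.
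\bibitem{Na} S. A. Nazarov, Asymptotic expansions of eigenvalues in the continuous spectrum of a regularly perturbed quantum waveguide, Theoret. and Math. Phys. 167 (2011), 606--627.
\end{thebibliography}

\end{document}
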